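# Spinning photon droplets retain their orbital angular momentum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a $p$-wave photon droplet displaced from equilibrium does not relax to its non-rotating ground state over exponentially long distances, although no energy barrier prevents it. We treat the full lossless nonlocal Schrödinger equation, with no ansatz or multipole expansion. For every odd-parity beam with excess pseudo-energy at most $\varepsilon^2$, the droplet's orbital angular momentum, generically of order $\varepsilon$, changes by at most $\varepsilon^{2-a}$ over a scaled distance $\exp(\varepsilon^{-a/100})$, for any fixed $0<a\le1$ and small $\varepsilon$. The mean rotation rate and the mean imbalance between the $\ell=\pm1$ modes remain proportional to the initial angular momentum. No spectral or nondegeneracy assumption is needed.

---

A nonlocal focusing response can hold together beams that would break up in a Kerr medium. Examples include vortex rings [1], multipoles [2], and the rotating dipoles known as azimuthons [3–6]. Their rotation has been studied mainly by variational approximations and by simulation over finite distances.

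Westerberg *et al.* [7] described such beams as photon droplets. They obtained a pseudo-energy landscape depending on the beam size and on the amplitude ratio $\delta$ of the modes with orbital angular momentum (OAM) $\ell=-1$ and $\ell=+1$. Its minimum is a two-lobed state with $|\delta|=1$. Wilson *et al.* [8] observed these droplets over 40 cm of glass, and saw OAM pass back and forth between $\ell=\pm1$ and higher modes. They asked whether a spinning droplet can explore the whole landscape. The long-distance form of that question is whether the droplet can give away its OAM and settle at $|\delta|=1$.

In this Letter we show that near the ground state it cannot, for distances longer than any inverse power of the perturbation. The closest rigorous result we know is due to Bambusi and Maspero [9]. They show that the mechanical energy of a soliton in a weak external potential is almost conserved for polynomially long times, under spectral assumptions. Our bound is stretched-exponential, as in Nekhoroshev theory, and allows internal modes and threshold resonances.

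We use the model of Refs. [7,8] without absorption. The medium has nonlocal length $\sigma$, nonlinear coefficient $\gamma$, index $n_0$ and wavenumber $k_0$. With $x=\mathbf r/\sigma$, $t=z/2k_0\sigma^2$ and $u=(2k_0^2\sigma^2\gamma/n_0)^{1/2}E$, the field obeys

$$i\partial_tu+\Delta u+(G*|u|^2)u=0,\qquad G(x)=\frac{K_0(|x|)}{2\pi}. \tag{1}$$

This equation is globally well posed in $H^1(\mathbb R^2)$. It conserves the scaled power $N=\int|u|^2=2k_0^2\gamma P/n_0$ and the pseudo-energy

$$H(u)=\int|\nabla u|^2-\tfrac12\int|u|^2\,(G*|u|^2).$$

It also preserves odd parity, $u(-x)=-u(x)$, which holds for any superposition of $\ell=\pm1$ modes. We fix $N\ge1.5\times10^4$. For the glass of Ref. [8] this means $P\ge0.24$ W, which includes both droplet powers used there.

Let $H_N$ be the infimum of $H$ over odd fields of power $N$, and call its minimizers ground states. As preparation we check that they form a nonempty compact set. Up to a phase and a rotation, each ground state $U$ is real, odd in $x_1$, even in $x_2$, and positive for $x_1>0$.

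Conservation laws alone do not protect the spin. Add to $U$ a ring in mode $\ell$, with power $|J_0/\ell|$ and with radius and width $\ell^2$. As $|\ell|\to\infty$ the ring carries any prescribed OAM $J_0$ at vanishing cost in power and pseudo-energy. The same effect is known for rotating stars [10]. We must therefore follow the OAM of the droplet itself,

$$J(t)=\int_{|x|<\varrho}\operatorname{Im}(\bar u\,\partial_\phi u)\,dx,\qquad \varrho=\log^2(1/\varepsilon).$$

**Theorem 1.** *Fix $0<a\le1$ and let $\varepsilon$ be sufficiently small. Let $u$ be any odd $H^1$ solution of Eq. (1) with power $N$ and $H(u)\le H_N+\varepsilon^2$. Then $u(t)$ stays close to the set of ground states for all $t$, at an $H^1$ distance that vanishes as $\varepsilon\to0$. Moreover,*

$$|J(t)-J(0)|\le\varepsilon^{2-a}\qquad\text{for }0\le t\le\exp(\varepsilon^{-a/100}). \tag{2}$$

The reason is that only a power of order $\varepsilon^2$ can escape, so removing OAM of order $\varepsilon$ requires very large $|\ell|$. We split the field into a persistent part, exponentially small at large $|\ell|$, and a transient part that is square integrable in $t$. Any transfer of OAM to high modes is then quadratic in the transient part. The splitting uses incoming and outgoing waves, adapting an idea that Killip, Tao and Visan applied to radial fields [11].

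We now turn to the quantities studied in Ref. [8]. Let $N_\ell$ be the power in mode $\ell$, so that $|\delta|^2=N_{-1}/N_1$. Define the orientation $\alpha(t)$, continuously in $t$, by

$$2\alpha=\arg Q(u),\qquad Q(u)=\int r^2e^{-r^2}e^{2i\phi}|u|^2\,dx.$$

A ground state satisfies $L_-U=0$, where $L_-=-\Delta+\kappa^2-G*U^2$ and $\kappa^2$ is its propagation constant. Let $U_1$ be the $\ell=\pm1$ part of $U$, and set

$$I=2\langle\partial_\phi U,L_-^{-1}\partial_\phi U\rangle,\qquad I_1=2\langle\partial_\phi U_1,L_-^{-1}\partial_\phi U\rangle.$$

The first is the cranking moment of inertia of Inglis [12]. Both lie between positive constants that depend only on $N$.

**Theorem 2.** *For every $\eta>0$ there is a length $\tau$ such that the following holds for small $\varepsilon$. For $u$ as in Theorem 1, the averages over any interval of length $\tau$ in $[0,\exp(\varepsilon^{-1/200})]$ satisfy*

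$$\Big|\overline{\dot\alpha}-\frac{J(0)}{I}\Big|\le\eta\varepsilon,\qquad \Big|\overline{N_1-N_{-1}}-\frac{I_1}{I}J(0)\Big|\le\eta\varepsilon. \tag{3}$$

*Here $I$ and $I_1$ belong to a ground state nearest to $u$ at the start of the interval.*

As an example, take $u(0)\propto U-is\,\partial_\phi U$ with $s>0$ small. This beam has $|\delta|=(1-s)/(1+s)$, excess pseudo-energy $O(s^2)$, and $J(0)=2s\|\partial_\phi U\|_2^2+o(s)$. It completes exponentially many turns, and its mean imbalance stays comparable to $s$ throughout. Exchange of order $s$ among the modes inside the droplet is still allowed, consistent with Ref. [8].

These results are asymptotic. We have not computed how small $\varepsilon$ must be, so we do not claim to cover the strongly excited inputs of the experiment. The exponent $a/100$ is not optimized. Parity-breaking perturbations, under which dipoles can be unstable [13], are outside our scope.

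In conclusion, the OAM of a weakly excited photon droplet is almost conserved over exponentially long distances, even in the presence of radiation. The spin is protected by the dynamics, not by the pseudo-energy landscape. Complete proofs are in the Supplemental Materials.

---

## Supplemental Materials

Constants in $\lesssim$ depend only on $N$ and $a$. We write $\langle f,g\rangle=\int\bar fg$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. The projection onto mode $\ell$ is $P_\ell$, and $P_{\le m}$, $P_{>m}$ refer to $|\ell|$. Set

$$\mathcal N(f,g,h)=[G*(f\bar g)]h,\qquad\mathcal N(u)=\mathcal N(u,u,u),\qquad D(\rho)=\langle\rho,G*\rho\rangle.$$

Modes $j,k,n$ produce mode $j-k+n$ under $\mathcal N$. Since $G\in L^1\cap L^4$, Young's inequality shows that $\mathcal N$ is bounded on $H^1$ and gives three further bounds:

- **(a)** $\|\mathcal N\|_2$ is controlled by the $L^2$ norm of any one factor times the $L^2\cap L^4$ norms of the others.
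- **(b)** $\|\mathcal N\|_1$ is controlled by the $L^2$ or $L^\infty$ norm of any one factor times the $L^2$ norms of the others.
- **(c)** $|\langle d,\mathcal N(f,g,h)\rangle|$ is controlled by the $L^\infty$ norms of any two factors times the $L^2$ norms of the others.

***Existence of ground states.*** This step and the next use standard compactness and rearrangement methods [14,15]. Let $H^0_n$ be the infimum of $H$ at power $n$ with no parity constraint.

The sharp Sobolev inequality for $|u|^2\in W^{1,1}$ gives $\|u\|_4^4\le n\|\nabla u\|_2^2/\pi$. Splitting the Fourier integral at $|k|=K$ gives

$$D(|u|^2)\le\frac{n^2}{4\pi}\log(1+K^2)+\frac{n\|\nabla u\|_2^2}{\pi(1+K^2)}.$$

Choosing $1+K^2=n/2\pi$ yields $H^0_n\ge-(n^2/8\pi)\log(n/2\pi)$.

For an upper bound take $u\propto x_1e^{-r^2/2w^2}$. Then $\|\nabla u\|_2^2=2N/w^2$, and the mean of $|x-y|^2$ is $4w^2$. The bound $K_0(r)\ge\log(2/r)-\gamma_E$, with $\gamma_E$ Euler's constant, and Jensen's inequality give $D\ge-(N^2/2\pi)(\gamma_E+\log w)$. With $w^2=16\pi/N$,

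$$H_N\le-\frac{N^2}{8\pi}\log\frac N{N_*},\qquad N_*=16\pi e^{1+2\gamma_E}<434.$$

Since $N>N_*^2/4\pi$, it follows that

$$H_N<2H^0_{N/2}\le0. \tag{S1}$$

Let $u_n$ be an odd minimizing sequence. It is bounded in $H^1$ because $D\lesssim\|\nabla u\|_2$. Along a subsequence, $u_n=U+w_n$ with $w_n\rightharpoonup0$ and $\|w_n\|_2^2\to\nu N$, and $H(u_n)=H(U)+H(w_n)+o(1)$.

Consider $k$ strips of half-width $k$ through the origin, at equally spaced angles. They are disjoint outside a disc, so one of them carries at most $N/k+o(1)$ of the power of $w_n$. Cutting smoothly along it leaves two separated pieces. By oddness these have equal power, at most $\|w_n\|_2^2/2$. The cut raises $H$ by at most $O(k^{-1/2})+o(1)$.

Now use $H(\sqrt s\,w)\ge sH(w)$ for $0\le s\le1$, and let $n\to\infty$ and then $k\to\infty$. This gives

$$H_N\ge(1-\nu)H_N+2\nu H^0_{N/2}.$$

By Eq. (S1), $\nu=0$. Hence $u_n\to U$ in $L^2$, and then in $H^1$. The ground states therefore form a nonempty compact set $\mathcal M$. Conservation of $H$ and $N$ proves the first assertion of Theorem 1.

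***Shape and linearization.*** Every odd field splits as $u_c+u_s$, where $u_c$ has the reflection symmetries of $\cos\phi$ and $u_s$ those of $\sin\phi$. For $U\in\mathcal M$ let

$$\widetilde U=\operatorname{sgn}(x_1)|U_c|+\operatorname{sgn}(x_2)|U_s|.$$

This has the same power and no larger kinetic energy. Also,

$$D(|U|^2)=D(|U_c|^2+|U_s|^2)+4D(\operatorname{Re}\bar U_cU_s).$$

On functions odd in both variables, $G$ acts as the Dirichlet Green function of $1-\Delta$ on the first quadrant, which is positive. So $\widetilde U\in\mathcal M$, and $\operatorname{Re}\bar U_cU_s=\pm|U_cU_s|$ with a single sign on the quadrant.

The integral of $\operatorname{Re}\bar U_cU_s$ over the quadrant changes sign when the axes turn by $\pi/2$. Choose axes for which it vanishes, so that $U_cU_s\equiv0$. Each part of $\widetilde U$ then solves the linear stationary equation and is nonnegative on a half-plane. By the strong maximum principle, one part is positive there and the other vanishes. Equality of the kinetic energies makes the phase constant. This is the shape stated in the Letter.

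On real functions of sine type, consider

$$L_+f=L_-f-2U\,G*(Uf).$$

Such functions are orthogonal to $U$, so minimality gives $L_+\ge0$. Replacing $f$ by $\operatorname{sgn}(x_2)|f|$ does not increase $\langle f,L_+f\rangle$. By the maximum principle, every nonzero kernel element therefore has a strict sign on the quadrant. Hence the kernel is spanned by $\partial_\phi U$. This function is negative on the quadrant, since $U$ vanishes on the $x_2$ axis.

Because $L_->L_+$ and $\kappa^2>0$ (see below), $L_-$ is coercive on this sector, and its inverse preserves positivity on the quadrant. As $-\partial_\phi U_1$ is a positive radial function times $\sin\phi$, both $I$ and $I_1$ are positive.

With $\Phi=r^2e^{-r^2}U\sin2\phi$, integration by parts gives

$$Q(U)=-\langle\Phi,\partial_\phi U\rangle>0.$$

So $L_+$ is coercive on sine-type functions orthogonal to $\Phi$. All these bounds are uniform on the compact set $\mathcal M$.

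***Localization.*** Let $u$ be odd, with power $N$ and $H(u)\le H_N+\varepsilon^2$. Define $\kappa^2N=D(|u|^2)-\|\nabla u\|_2^2$, which is at least $-H(u)\gtrsim1$. We claim that, for some $\mu>0$ and every fixed $b>0$,

$$\|(\kappa^2-\Delta)u-\mathcal N(u)\|_{H^{-1}}\lesssim\varepsilon, \tag{S2}$$

$$\|u\|_{H^1(|x|>r)}\lesssim\varepsilon+e^{-\mu r}, \tag{S3}$$

$$\|P_{>\varepsilon^{-b}}u\|_{H^1}\le C_b\,\varepsilon. \tag{S4}$$

For Eq. (S2), normalize $u\pm\varepsilon\psi$, with $\psi$ odd and $\|\psi\|_{H^1}=1$. Expand $H$ to second order and use $H\ge H_N$.

For Eq. (S3), closeness to $\mathcal M$ gives $G*|u|^2\le\kappa^2/4$ outside a fixed radius $r_0$. Let $w$ vanish for $|x|\le r_0$ and equal $\min(1,e^{\mu(|x|-r)})$ for $|x|\ge r_0+1$, with linear interpolation in between and $\mu\le\kappa/2$. Testing Eq. (S2) with $w^2u$ gives

$$\|wu\|_{H^1}^2\lesssim\varepsilon\|wu\|_{H^1}+e^{-2\mu r}.$$

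For Eq. (S4), each term of $P_{>3n}\mathcal N(u)$ contains a factor $P_{>n}u$. By (a) and Eqs. (S2) and (S3),

$$\|P_{>3n}u\|_{H^1}\lesssim\|P_{>n}u\|_2+\varepsilon\lesssim\frac\varrho n\|P_{>n}u\|_{H^1}+\varepsilon.$$

A number of iterations depending only on $b$ proves the claim. Taking $\varepsilon\to0$ in Eq. (S3) also shows that ground states decay exponentially.

***Linear estimates.*** From now on

$$\Lambda=\varepsilon^{-a/100},\quad T=e^\Lambda,\quad R=\Lambda^2,\quad m=\Lambda^{33},\quad M=\Lambda^{35},\quad\tau_0=T^{-4}.$$

Note that $\Lambda^{100}\varepsilon\le1$. Norms in $t$ are taken over $[0,T]$. For $n\le3M$, the norm of $P_{\le n}$ on $L^1$ or $L^\infty$ is $O(\log n)\lesssim\Lambda$.

Let $K_\tau=e^{\zeta\Delta}$ with $\zeta=\tau_0+i\tau$ and $|\tau|\le T$. Its kernel is $(4\pi\zeta)^{-1}e^{-|x-y|^2/4\zeta}$, and $\int_{-T}^T|\zeta|^{-1}d\tau\lesssim\Lambda$. Therefore

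$$\|K_\tau f\|_\infty\lesssim|\zeta|^{-1}\|f\|_1,\qquad\|K_tf\|_{L^2_tL^\infty_x}\lesssim\Lambda^{1/2}\|f\|_2, \tag{S5}$$

where the second bound follows from the first by the $TT^*$ argument.

On mode $\ell$, the radial kernel of $e^{i\tau\Delta}$ has modulus $|J_\ell(rr'/2\tau)|/2|\tau|$. The Bessel function satisfies $|J_\ell(s)|\le|\ell|^{-1/3}$ for all real $s$ and $\ell\ne0$ [16]. So for a single mode with $|\ell|>m$,

$$\|K_\tau f\|_\infty\lesssim k(\tau)\|f\|_1,\qquad k(\tau)=\min\Big(\frac1{\tau_0},\frac{m^{-1/3}}{|\tau|}\Big),\qquad\int_{-T}^Tk\,d\tau\lesssim\Lambda^{-10}. \tag{S6}$$

Let $B$ be the disc of radius $3R$. Summing squares over the modes shows that $P_{>m}K_\tau$ has norm $\lesssim R^2k(\tau)$ on $L^2(B)$.

For $r>0$ and a unit vector $\omega$, define $\Pi^\pm g(r\omega)$ as the positive- or negative-frequency part of $\rho\mapsto g(\rho\omega)$, $\rho\in\mathbb R$, evaluated at $r$. These outgoing and incoming parts sum to $g$, and $\Pi^\pm$ commute with rotations. Splitting the Hilbert kernel at distances $T^{\pm16}$ and using the trace theorem gives

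$$\|\Pi^\pm g\|_\infty\lesssim\Lambda\|g\|_\infty+T^{-8}\|g\|_{H^2}.$$

Now $\|K_\tau f\|_{H^2}\lesssim\min(T^6\|f\|_1,\,T^4\|f\|_2)$. Hence Eq. (S5) also holds for $\Pi^\pm K_\tau$, with an extra factor $\Lambda$.

The key estimate is that, for odd $f$ and $\tau\ge0$,

$$\big\||x|\,\Pi^-K_\tau f\big\|_\infty+\big\||x|\,\Pi^+K_{-\tau}f\big\|_\infty\lesssim|\zeta|^{-1}\big\||x|f\big\|_1. \tag{S7}$$

By complex conjugation it suffices to treat the first term. With $x=r\omega$ and $y_\parallel=y\cdot\omega$, the kernel of $\Pi^-K_\tau$ is

$$\frac{e^{-(|y|^2-y_\parallel^2)/4\zeta}}{4\pi\zeta}\,\Psi(r-y_\parallel),\qquad\Psi(s)=\sqrt{\zeta/\pi}\int_0^\infty e^{-iks-\zeta k^2}dk.$$

For $s>0$, rotate the contour to $\arg k=-\pi/8$. This gives $|\Psi(s)|\lesssim1$ and $|\Psi'(s)|\lesssim1/s$. For $s<0$, the identity $\Psi(s)+\Psi(-s)=e^{-s^2/4\zeta}$ shows that $\Psi$ is again bounded.

Boundedness handles the region $r\le2|y|$. For $r>2|y|$, oddness of $f$ lets us replace $\Psi(r-y_\parallel)$ by $\frac12[\Psi(r-y_\parallel)-\Psi(r+y_\parallel)]$, which is $O(|y|/r)$. This proves Eq. (S7).

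***Removing the core.*** Let $\chi$ be a smooth radial cutoff, equal to 1 for $r\le R$ and to 0 for $r\ge2R$. Put

$$c=\chi P_{\le m}u,\qquad v=u-c,\qquad\tilde v=e^{\tau_0\Delta}v.$$

By Eqs. (S3) and (S4), $\|v\|_2\lesssim\varepsilon$. Also $\|v-\tilde v\|_2\lesssim T^{-2}$. Equation (1) gives $(i\partial_t+\Delta)v=-F$, where

$$F=(1-\chi P_{\le m})\mathcal N(u)+[\Delta,\chi]P_{\le m}u.$$

Let $W(w)=\mathcal N(c+w)-\mathcal N(w)$. Every term of $W$ contains $c$, and $G$ decays exponentially. Using (b), we may therefore write

$$F=(1-\chi P_{\le m})\mathcal N(\tilde v)+P_{>m}W(1_B\tilde v)+S+e,\qquad\|e\|_1\lesssim\Lambda T^{-2},$$

with

$$S=(1-\chi)P_{\le m}W(1_B\tilde v)+[\Delta,\chi]P_{\le m}u.$$

The source $S$ is supported in $R\le r\le3R$ and has modes $|\ell|\le m$. By Eq. (S3), $\|S\|_2\lesssim\varepsilon$. Likewise $\|P_{>m}W(0)\|_2\lesssim\varepsilon$, since each of its terms contains $P_{>m/3}c$.

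We use two norms that measure analyticity in the angle:

$$\|f\|_A=\sum_\ell e^{|\ell|/m}\|\langle x\rangle P_\ell f\|_\infty,\qquad\|f\|_{A'}=\sum_\ell e^{|\ell|/m}\|\langle x\rangle P_\ell f\|_1.$$

Since $G*\langle x\rangle^{-2}\lesssim\langle x\rangle^{-2}$, functions supported in $r\le T^2$ satisfy

$$\|\mathcal N(f,g,h)\|_{A'}\lesssim\Lambda\|f\|_A\|g\|_A\|h\|_A. \tag{S8}$$

The radial bound $\|P_\ell u\|_\infty\lesssim|\ell|^{-1/2}\|\nabla P_\ell u\|_2$ and the Cauchy–Schwarz inequality give

$$\|c\|_A\lesssim R\sqrt{\log m}\lesssim\Lambda^3,\qquad\|S\|_{A'}+\|P_{>m}W(0)\|_{A'}\lesssim R^2\sqrt m\,\varepsilon\le\Lambda^{21}\varepsilon. \tag{S9}$$

***Persistent and transient parts.*** Call a splitting $\tilde v=p+q$ admissible if $p$ is odd, is supported in $r\le T^2$, and satisfies

$$\sup_t\|1_Bp\|_A\le m\varepsilon,\qquad\sup_t\|p\|_A\le m^2\varepsilon.$$

Then $\|p\|_{L^2\cap L^4}\lesssim\Lambda^{1/2}m^2\varepsilon\le1$. We measure the transient part by

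$$X=\|q\|_{L^2_tL^2(B)},\qquad Y=\|q\|_{L^2_tL^\infty_x}.$$

From any admissible splitting we now construct a better one. Write $F=F_1+F_2$, where $F_j=F_j'+F_j''$ and

$$\begin{aligned}
F_1'&=P_{>m}[W(1_Bp)-W(0)],\\
F_1''&=(1-\chi P_{\le m})\mathcal N(p)+P_{>m}W(0)+S,\\
F_2'&=P_{>m}[W(1_B\tilde v)-W(1_Bp)],\\
F_2''&=(1-\chi P_{\le m})[\mathcal N(\tilde v)-\mathcal N(p)]+e.
\end{aligned}$$

Equations (S8) and (S9), together with $m^6\varepsilon^2\le1$, give

$$\|F_1'\|_{A'}\lesssim\Lambda^7m\varepsilon,\qquad\|F_1''\|_{A'}\lesssim\Lambda^{21}\varepsilon.$$

Bounds (a) and (b) give

$$\|F_2'\|_{L^2_tL^2_x}\lesssim X,\qquad\|F_2''\|_{L^2_tL^1_x}\lesssim m^5\varepsilon^2Y+\varepsilon.$$

Note that $F_2'$ is supported in $B$.

Duhamel's formula, from either end of $[0,T]$, reads

$$\tilde v(t)=K_tv(0)+i\int_0^tK_{t-s}F\,ds=K_{t-T}v(T)-i\int_t^TK_{t-s}F\,ds.$$

In $B$ we use the first expression. Outside $B$ we use $\Pi^-$ of the first plus $\Pi^+$ of the second. Let $p^{\rm new}$ be the contribution of $F_1$, set to zero for $r>T^2$, and let $q^{\rm new}=\tilde v-p^{\rm new}$.

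Apply Eqs. (S5) and (S6) mode by mode in $B$, and Eq. (S7) mode by mode outside it. This gives

$$\|1_Bp^{\rm new}\|_A\lesssim R\,(\Lambda^{-10}\Lambda^7m\varepsilon+\Lambda^{22}\varepsilon)\lesssim\Lambda^{-1}m\varepsilon,\qquad\|p^{\rm new}\|_A\lesssim\Lambda^8m\varepsilon.$$

So the new splitting is admissible for small $\varepsilon$.

The function $q^{\rm new}$ consists of free waves with data of size $\varepsilon$, the contribution of $F_2$, and the discarded tail. The tail is pointwise at most $m^2\varepsilon T^{-2}$. The linear estimates and Young's inequality in $t$ give

$$\begin{aligned}
X^{\rm new}&\lesssim R^2\Lambda^{-10}X+R\Lambda\,(m^5\varepsilon^2Y+\varepsilon),\\
Y^{\rm new}&\lesssim\Lambda^2\,(RX+m^5\varepsilon^2Y+\varepsilon).
\end{aligned}$$

Since $\Lambda^8m^5\varepsilon^2\le\Lambda^{-1}$, the combination $Z=\Lambda^5X+Y$ obeys

$$Z^{\rm new}\le C\Lambda^{-1}Z+C\Lambda^8\varepsilon.$$

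The splitting $p=0$ is admissible and has finite $Z$. Finitely many steps therefore give an admissible splitting with $Y\lesssim\Lambda^8\varepsilon$.

Let $\tilde u=e^{\tau_0\Delta}u$ and $h=P_{>M}\tilde u=P_{>M}(p+q)$. Then

$$\|h\|_{L^2_tL^\infty_x}\lesssim\Lambda Y+T^{1/2}e^{-M/m}m^2\varepsilon\lesssim\Lambda^9\varepsilon. \tag{S10}$$

***Proof of Theorem 1.*** Let $\hat\ell=-i\partial_\phi$ and $J_M=\sum_{|\ell|\le3M}\ell N_\ell$. Free propagation conserves each $N_\ell$. With $w=P_{\le3M}\tilde u$, bound (a) gives

$$\dot J_M=2\operatorname{Re}\langle\hat\ell w,i\mathcal N(\tilde u)\rangle+O(MT^{-2}).$$

Rotation invariance of $D$ gives $\operatorname{Re}\langle\hat\ell w,i\mathcal N(w)\rangle=0$. After subtracting this, every term contains a factor $P_{>3M}\tilde u$. Such a term vanishes if its other three factors all have $|\ell|\le M$. So every surviving term contains two factors that are projections of $h$.

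By (c) and Bernstein's inequality for trigonometric polynomials,

$$|\dot J_M|\lesssim M\Lambda^2\|h\|_\infty^2+MT^{-2}.$$

Integrating and using Eq. (S10) gives $|J_M(t)-J_M(0)|\lesssim\Lambda^{55}\varepsilon^2$. Finally, Eqs. (S3) and (S4) give

$$|J-J_M|\lesssim\varrho\,\|P_{>3M}u\|_{H^1}^2+M\|u\|_{L^2(|x|>\varrho)}^2\lesssim M\varepsilon^2.$$

Since $\Lambda^{55}=\varepsilon^{-0.55a}$, Eq. (2) follows for small $\varepsilon$. ∎

***Proof of Theorem 2.*** Fix $\tau$. Below, $o(\cdot)$ refers to $\varepsilon\to0$ at fixed $\tau$, and the constants in $O(\cdot)$ do not depend on $\tau$.

Let the interval start at $t_0$. Choose the axes so that $\alpha(t_0)=0$. After a change of phase, $u(t_0)$ is within $o(1)$ in $H^1$ of a real ground state $U$ of cosine type, a rotated copy of the nearest one. By continuous dependence on the data,

$$g(s)=e^{-i\kappa^2s}u(t_0+s)=U+o(1)\quad\text{in }H^1,\qquad0\le s\le\tau.$$

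Write $g=f+\xi$, with $f$ of cosine type and $\xi=\xi_1+i\xi_2$ of sine type. The sine part of $\mathcal N(g)$ is

$$\tfrac12[\mathcal N(f+\xi)-\mathcal N(f-\xi)]=(G*U^2)\xi+2U\,G*(U\xi_1)+o(\|\xi\|_{H^1}).$$

At $s=0$, Eq. (S2) therefore gives

$$L_+\xi_1+iL_-\xi_2=O(\varepsilon)+o(\|\xi\|_{H^1})\quad\text{in }H^{-1}.$$

The condition $\alpha(t_0)=0$ gives $\langle\Phi,\xi_1\rangle=o(\|\xi\|_{H^1})$. By coercivity, $\|\xi(0)\|_{H^1}\lesssim\varepsilon$.

Gronwall's inequality now gives $\xi=\beta_1+i\beta_2+o(\varepsilon)$ in $H^1$, where $\beta$ has the same initial value as $\xi$ and solves

$$\dot\beta_1=L_-\beta_2,\qquad\dot\beta_2=-L_+\beta_1.$$

This system conserves $\langle\beta_1,L_+\beta_1\rangle+\langle\beta_2,L_-\beta_2\rangle=O(\varepsilon^2)$. Hence

$$\beta_1=-\vartheta\,\partial_\phi U+O(\varepsilon),\qquad\vartheta=\frac{\langle\Phi,\beta_1\rangle}{Q(U)}.$$

Since $\operatorname{Im}Q(g)=2\langle\Phi,\beta_1\rangle+o(\varepsilon)$, we have $\alpha=\vartheta+o(\varepsilon)$. Averaging the equation for $\beta_1$ over the interval gives

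$$\overline{\beta_2}=-\overline{\dot\alpha}\,L_-^{-1}\partial_\phi U+O(\varepsilon/\tau)+o(\varepsilon). \tag{S11}$$

By reflection symmetry, $J=2\operatorname{Im}\int_{|x|<\varrho}\bar\xi\,\partial_\phi f$. By Eq. (S3), $1_{|x|<\varrho}\,\partial_\phi f\to\partial_\phi U$ in $L^2$. The same computation applies to the $\ell=\pm1$ part of $g$. Thus

$$J=-2\langle\partial_\phi U,\beta_2\rangle+o(\varepsilon),\qquad N_1-N_{-1}=-2\langle\partial_\phi U_1,\beta_2\rangle+o(\varepsilon).$$

Averaging and inserting Eq. (S11) gives $\overline J=I\,\overline{\dot\alpha}$ and $\overline{N_1-N_{-1}}=I_1\,\overline{\dot\alpha}$, up to errors $O(\varepsilon/\tau)+o(\varepsilon)$. Theorem 1 with $a=1/2$ gives $\overline J=J(0)+o(\varepsilon)$. Choosing first $\tau$ large and then $\varepsilon$ small proves Eq. (3). ∎
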